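\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\val}{\mathrm{val}}

\title{Online Bipartite Matching with Few Arrival Orders:\\ Tight Bounds for Beating $1-1/e$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ranking algorithm beats the $1-1/e$ barrier of online bipartite matching when the $n$ online vertices arrive in random order. Peng and Tang (2025) showed that $2^{O(n)}$ possible orders are enough for this. They asked for the weakest assumption that suffices, and in particular whether polynomially many orders do.

We show that the answer is $\Theta(\log n)$ orders. There is a list of $O(\log n)$ orders on which Ranking beats $1-1/e$ by a constant for every unweighted graph. With $o(\log n)$ orders, no online algorithm does. Furthermore, polylogarithmically many orders recover the full strength of the primal-dual analysis of random arrivals, including the ratio $0.686$ for vertex-weighted graphs. Hence $\Theta(\log\log n)$ bits of entropy in the arrival order are necessary and sufficient for this ratio, where the best previous bound was $O(n)$ bits.
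\end{abstract}

\section{Introduction}

Online bipartite matching goes back to Karp, Vazirani, and Vazirani~\cite{KVV}. One side of a bipartite graph is given in advance. The vertices of the other side arrive one at a time with their edges, and each is matched on arrival or never. Their algorithm, Ranking, draws a random priority order on the offline side and matches greedily. Its competitive ratio is $1-1/e$, which is optimal when an adversary chooses the arrival order. Aggarwal et al.~\cite{AGKM} extended the guarantee to vertex-weighted graphs.

A uniformly random arrival order removes this barrier. Karande, Mehta, and Tripathi~\cite{KMT} proved a ratio of $0.653$ for unweighted graphs, and Mahdian and Yan~\cite{MY} proved $0.696$. For vertex-weighted graphs, the primal-dual method of Devanur, Jain, and Kleinberg~\cite{DJK} led to $0.653$ by Huang et al.~\cite{HTWZ}, $0.662$ by Jin and Williamson~\cite{JW}, and $0.686$ by Peng and Tang~\cite{PT}.

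These results demand a great deal from the input, since a uniform permutation has $\Theta(n\log n)$ bits of entropy. Peng and Tang lowered this to $\Theta(n)$ bits by letting each vertex choose one of a constant number of stages independently. Their paper ends by asking how far the assumption can be weakened, and whether polynomially many orders can work. In this work, we determine the number of orders up to a constant factor.

\paragraph{Few Arrival Orders.}
The online vertices have labels $1,\dots,n$, and a distribution over their orders is announced. An adversary then chooses the graph, with any number of offline vertices. Finally an order is drawn. The competitive ratio compares the expected value of the algorithm with the offline optimum, in the worst case over graphs.

\begin{theorem}\label{thm:log}
There is a list of $O(\log n)$ orders such that, under a uniformly random order from the list, Ranking is $(1-1/e+10^{-15})$-competitive for unweighted graphs.
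\end{theorem}

\begin{theorem}\label{thm:hard}
For every $\varepsilon>0$ there is $c>0$ such that the following holds for large $n$. If the distribution is supported on at most $c\log n$ orders, or has entropy at most $c\log\log n$, then no online algorithm is $(1-1/e+\varepsilon)$-competitive. This holds for unweighted graphs, even if the algorithm is told the order in advance.
\end{theorem}

Our main result is that slightly more orders give everything the primal-dual analysis gives for the uniform order. That analysis assigns a guarantee $\Gamma(f)$ to each price function $f$ (see Section~\ref{sec:prelim}). As in~\cite{PT}, each arrival carries a time stamp from a set of constant size, which is needed only in the weighted case. We count an order together with its stamps.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is a distribution supported on $(\log n)^{O_\varepsilon(1)}$ orders under which, for every $f\in\mathcal F$, Ranking with price function $f$ is $(\Gamma(f)-\varepsilon)$-competitive for vertex-weighted graphs. In particular, the ratio $0.686$ is achieved with $O(\log\log n)$ bits of entropy.
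\end{theorem}

Thus every ratio strictly between $1-1/e$ and $\sup_f\Gamma(f)$ needs exactly $\Theta(\log\log n)$ bits. Both distributions can be constructed in polynomial time. The hidden constants are very large, and we do not improve the ratio for the uniform order itself.

\paragraph{Techniques.}
The known analyses move one vertex $u$ in time while everything else stays fixed, and follow the effect on its partner in the optimal matching. With few orders this move does not exist, because a constant fraction of all vertices must move together with $u$. We let the moving set be a bucket of a universal hash function, and prove that its other members rarely affect the partner of $u$. The difficulty is that each member starts an alternating path of unbounded length, and these paths divert one another. We control all the diversions by one labelling of a comparator network, which needs only an upper bound on the probability that two given vertices share the bucket.

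\subsection{Further Related Works}

Kesselheim, Kleinberg, and Niazadeh~\cite{KKN} initiated the study of low-entropy arrival orders and proved that $\Theta(\log\log n)$ bits are the threshold for a constant ratio in the secretary problem. Hajiaghayi et al.~\cite{HKKO} treated multiple choices. Buchbinder, Naor, and Wajc~\cite{BNW} studied the random bits of the \emph{algorithm} needed to beat $1/2$ in adversarial order. Here the algorithm has unlimited randomness and the input has little. The link between greedy matchings and comparator networks is due to Mayr and Subramanian~\cite{MS}; see also Cook, Filmus, and L\^e~\cite{CFL}.

Peng and Tang~\cite{PT26} have since extended their work to edge-weighted oblivious matching. Theorem~\ref{thm:main} is stated for all $f$ so that it inherits any larger value certified for $\Gamma(f)$. For i.i.d.\ arrivals from a known distribution, D\"utting, Feldman, and Molina~\cite{DFM} recently determined the optimal ratio $1-e^{1-e}$.

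\section{Preliminaries}\label{sec:prelim}

Each offline vertex $v$ has a weight $w_v\ge0$. We fix an optimal matching of weight $\OPT$ that uses only positive weights. If it covers the online vertex $u$, we call its mate $u^*$ the \emph{partner} of $u$.

\paragraph{(Vertex-Weighted) Ranking.}
Let $\mathcal F$ be the set of functions $f:[0,1]^2\to[0,1]$ that are non-increasing in $x$, non-decreasing and right-continuous in $y$, and satisfy $f(x,1)=1$ and $f(1,y)=0$ for $y<1$. Each offline vertex $v$ draws an independent uniform rank $y_v\in[0,1]$. A vertex $u$ with time stamp $x$ takes the free neighbor $v$ that maximizes $w_v(1-f(x,y_v))$, with ties going to the smaller rank. For equal weights this is the classical Ranking algorithm, whatever $f$ and the stamps are.

Once ranks and stamps are fixed, each online vertex has a strict preference list and takes its favorite free neighbor. For a sequence $\sigma$ of such vertices, let $M(\sigma)$ be the set of offline vertices that get matched. Let $\sigma-X$ be the sequence with the vertices of $X$ deleted. We use three standard properties.

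\begin{fact}\label{fact}
\begin{enumerate}
\item[(a)] $M(\sigma-X)\subseteq M(\sigma)$, and the difference has at most $|X|$ elements.
\item[(b)] If an offline vertex $v$ is removed, the run is unchanged until $v$ would be taken, and every arrival sees a subset of the free vertices it saw before.
\item[(c)] For fixed ranks of the other vertices, $\{y_v: v\in M(\sigma)\}$ is an initial interval of $[0,1]$.
\end{enumerate}
\end{fact}
Parts (a) and (b) follow by induction over the arrivals. For (c), note that $v$ is matched exactly when some arrival prefers it to its own outcome in the run without $v$.

\paragraph{Primal-dual Analysis.}
When $u$ takes $v$ at stamp $x$, set $t_v=w_vf(x,y_v)$ and $t_u=w_v-t_v$. Unmatched vertices get zero. Let $\alpha,\beta:[0,1]\to[0,1]$ be measurable, with $\beta\le\alpha$ and $\beta$ non-decreasing. Put $\beta^{-1}(y)=\sup\{x:\beta(x)\le y\}$, with $\sup\emptyset=0$, and $p(y)=f(\beta^{-1}(y),y)$. The functional studied in~\cite{HTWZ,PT} is
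\[
\Gamma(f,\alpha,\beta)=\int_0^1\Big[\alpha(x)-\beta(x)+\big(1-\alpha(x)+\beta(x)\big)\big(1-f(x,\alpha(x))\big)+\int_0^{\beta(x)}p+\int_{\alpha(x)}^1p\,\Big]\dd x .
\]
We define $\Gamma(f)=\inf_{\alpha,\beta}\Gamma(f,\alpha,\beta)$. Taking $\alpha=1$ and $\beta=0$ shows that $\Gamma(f)\le1$.

\begin{lemma}\label{lem:value}
Some $f\in\mathcal F$ has $\Gamma(f)\ge0.6862$.
\end{lemma}
\begin{proof}
The linear program of~\cite[Lemma 3.2 and Table 1]{PT} gives a step function $f(x,y)=g(\lfloor11x\rfloor,\lfloor12y\rfloor)$ in $\mathcal F$ with the following property. We have $\Gamma(f,\alpha,\beta)\ge0.6862$ whenever the curves are constant on each interval $[i/11,(i+1)/11)$ and take values in multiples of $1/12$. We reduce arbitrary curves to such curves by two random steps, neither of which increases the expected value of the functional.

First choose a uniform point in each interval, and replace both curves on that interval by their values at the point. This can only decrease $p$, and all other terms keep their means. Next draw one uniform $\xi\in[0,1)$ and replace every value $z$ of the curves by $\lfloor12z+\xi\rfloor/12$. The values keep their means, and $f(x,\alpha(x))$ does not decrease. The contribution of $[j/12,(j+1)/12)$ to the integrals of $p$ becomes $1/12$ times the old integrand at the uniform point $(j+1-\xi)/12$, so it also keeps its mean.
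\end{proof}

\subsection{Buckets}

Let $1/\rho\ge2$ be an integer, and put $\delta=\rho^4$ and $D=\rho^{-2}$. The next lemma is the usual construction of an almost universal hash family from a code.

\begin{lemma}\label{lem:bucket}
There is a list of $O_\rho(\log n)$ subsets of $[n]$, called \emph{buckets}, such that a uniformly random bucket $C$ satisfies
\[
\Pr[u\in C]=\delta,\qquad \Pr[u,u'\in C]\le2\delta^2\qquad\text{for all }u\ne u'.
\]
\end{lemma}
\begin{proof}
Let $r=1/\delta$ and $\ell=\lfloor3r\ln n\rfloor+1$. By the Chernoff bound, a random word in $[r]^\ell$ agrees with a given word in more than $2\ell/r$ places with probability at most $e^{-\ell/(3r)}<1/n$. Hence we can greedily choose words $c_1,\dots,c_n$, any two of which agree in at most $2\ell/r$ places. This takes polynomial time for fixed $\rho$. The buckets are the sets $\{u:c_u(i)=a\}$ for $i\in[\ell]$ and $a\in[r]$.
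\end{proof}

\section{Moving a Bucket}\label{sec:move}

Moving a bucket forward has two effects. Its members compete with each other at the new position, and they are missing from their old positions. We bound the two effects in turn. In this section, $U$ is a set of $k$ online vertices with distinct partners, all preference lists are fixed, and $C$ is a uniformly random bucket.

\subsection{Competition Inside the Bucket}

\begin{lemma}\label{lem:inside}
Fix a set $W\subseteq U$ and a set of free offline vertices. Let the \emph{members}, the vertices of $C\cap W$, arrive in order of their labels. The expected number of members whose partner is taken by another member is at most $14\rho^2\delta k$.
\end{lemma}
\begin{proof}
Before drawing $C$, go through $W$ in order of labels and give each $u$ a shortlist $S(u)$. Call an offline vertex \emph{closed} once it lies in $D$ shortlists. Let $S(u)$ consist of the two favorite free neighbors of $u$ that are not yet closed, or of all of them if there are fewer than two. At most $2k/D$ vertices are ever closed.

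Now draw $C$. A member is \emph{crowded} if its shortlist meets that of another member. Each shortlist meets at most $2D$ others, so the expected number of crowded members is at most $4D\delta^2k$. A member $u$ is \emph{stray} if it takes a vertex that is outside $S(u)$ and was not closed when $S(u)$ was formed.

A stray member $u$ has $|S(u)|=2$, and both of these vertices were taken by earlier members. Suppose $u$ is not crowded, and let the earlier member $u'$ take $z\in S(u)$. Then $z\notin S(u')$. Also $z$ was not closed when $S(u')$ was formed, since it was still not closed when $S(u)$ was formed. So $u'$ is stray. The shortlists of uncrowded members are disjoint, so at most half of the stray members are uncrowded. The number of stray members is therefore at most twice the number of crowded ones.

If $u^*$ is taken by a member $u'\neq u$, then $u^*$ is eventually closed, or $u^*\in S(u')$, or $u'$ is stray. There are at most $2k$ pairs $(u,u')$ with $u^*\in S(u')$. The three cases contribute at most
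\[
2\delta k/D+4\delta^2k+8D\delta^2k\le14\rho^2\delta k.\qedhere
\]
\end{proof}

\subsection{The Gaps Left by the Bucket}

The next lemma compares the deletion of $C$ with the deletion of a larger, truly random set. As far as $u^*$ is concerned, the other members of $C$ do no more harm than the random set does.

\begin{lemma}\label{lem:gaps}
Let $\sigma$ be a sequence of distinct vertices of $U$, and let $X\subseteq U$. Let $T$ contain each vertex of $X$ independently with probability $\rho$, independently of $C$. Write $T_u=T\cup(\{u\}\cap X)$. Then
\begin{align}
\sum_{u\in U}\Pr\big[u\in C,\ u^*\in M(\sigma-T_u)\setminus M(\sigma-(C\cap X))\big]&\le7\rho\delta k,\label{eq:gap1}\\
\sum_{u\in U\setminus X}\Pr\big[u\in C,\ u^*\in M(\sigma)\setminus M(\sigma-(C\cap X))\big]&\le8\rho\delta k.\label{eq:gap2}
\end{align}
\end{lemma}
\begin{proof}
\emph{The network.} We describe the effect of deleting a set $I$ by a comparator network with one wire for each vertex of $\sigma$. The wire of $u$ starts with the bit $1$ if $u\in I$, and with $0$ otherwise. A gate replaces the bits on two wires by their OR, on a designated wire, and their AND, on the other. If $u$ takes $v$ in the run on $\sigma$, we also call its wire the wire of $v$.

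Go through $\sigma$. When $u$ arrives, list the neighbors that it prefers to its outcome in $\sigma$, best first. All of them are already matched in $\sigma$. For each in turn, apply a gate to its wire and the wire of $u$, with the OR going to the wire of $u$.

By induction, the wire of a vertex $v$ already matched in $\sigma$ holds $1$ exactly when $v$ is currently free in $\sigma-I$. Indeed, if $u\in I$, the gates change nothing and the match of $u$ in $\sigma$ stays free. If $u\notin I$, the gates move the first $1$ on the list to the wire of $u$. This records that $u$ takes that neighbor and leaves its old match free. If the list holds no $1$, then $u$ behaves as in $\sigma$. Note that the network is monotone and preserves the number of ones.

\emph{The labelling.} Fix $T$. We pass through the network once, giving every wire a label that is either $*$ or a set of fewer than $D$ vertices. The wire of $u$ starts with the label $\{u\}\cap X$. At a gate we proceed as follows.
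\begin{itemize}
\item If one label is $*$, the OR wire gets $*$ and the AND wire gets the other label.
\item If the labels are sets $g,g'$, the AND wire gets $\emptyset$. The OR wire gets $g\cup g'$ if this set has fewer than $D$ elements. Otherwise $g\cup g'$ is \emph{retired}. In that case the OR wire gets $*$ if $g\cup g'$ meets $T$. If it does not, the OR wire gets $\emptyset$ and we call $g\cup g'$ \emph{lost}.
\end{itemize}
The retired sets and the final nonempty set labels are called \emph{blocks}. They are disjoint, each has fewer than $2D$ elements, and every set label that ever occurs is empty or lies inside one block.

Let $C^\circ$ consist of the vertices of $C$ that lie in a block that is not lost and contains no other vertex of $C$. Two invariants hold throughout the network.
\begin{enumerate}
\item[(i)] On input $C^\circ$, a wire with a set label $g$ holds $1$ only if $g$ meets $C^\circ$.
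\item[(ii)] On any input $I\supseteq T$, a wire holds $1$ if its label is $*$ or meets $I$.
\end{enumerate}
For (i), at a gate with set labels $g,g'$, at most one of them meets $C^\circ$, so the AND is $0$. Neither meets $C^\circ$ if their union is lost. At a gate with a label $*$, the AND is at most the bit of the other wire. For (ii), a new $*$ is created only from a label that meets $T$. Also, the AND with a wire labelled $*$ equals the bit of the other wire.

\emph{Counting.} Let $\Delta$ be the number of vertices of $C\setminus C^\circ$ that lie in blocks. The labelling inspects $T$ only on retired sets. So each retired set is lost with conditional probability at most $(1-\rho)^D\le e^{-1/\rho}\le\rho$. The blocks are independent of $C$, and therefore
\[
\E\Delta\le\rho\delta k+4D\delta^2k .
\]
Suppose $u$ is counted in \eqref{eq:gap1}. Then the wire of $u^*$ ends with $1$ on input $C\cap X$ and with $0$ on input $T_u$. For all but at most $\Delta$ such $u$, it also ends with $1$ on input $C^\circ$. By (ii), its final label is a set that does not contain $u$. By (i), this set contains a vertex of $C$. The final labels are disjoint, so the expected number of $u\in C$ with these two properties is at most $2\delta^2k$. In total we get $(\rho+4\rho^2+2\rho^4)\delta k\le7\rho\delta k$, which proves \eqref{eq:gap1}.

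If $u\notin X$, then $T_u=T$. The set $M(\sigma)\setminus M(\sigma-T)$ is independent of $C$ and has expected size at most $\rho k$. It therefore adds at most $\rho\delta k$, which proves \eqref{eq:gap2}.
\end{proof}

\section{Lower Bounds on the Competitive Ratio}

\subsection{Logarithmically Many Orders}

Set $\rho=10^{-3}$. The list in Theorem~\ref{thm:log} has one order for each bucket $C$. The vertices of $C$ come first, followed by the others, and each part is sorted by label.

Let $U$ be the set of the $k=\OPT$ online vertices that have partners. By Fact~\ref{fact}(a) we may delete all other online vertices. Write $\val(\sigma)=\E|M(\sigma)|$. We first keep the slack in the analysis of~\cite{DJK}.

\begin{lemma}\label{lem:slack}
Let $\sigma$ be an order of a set $U'\subseteq U$. Let $p_u(\sigma)$ be the probability, over the ranks, that $u^*$ is free when $u$ arrives and is matched at the end. Then
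\[
\val(\sigma)\ge\Big(1-\frac1e\Big)|U'|+\frac1{2e}\sum_{u\in U'}p_u(\sigma)^2 .
\]
\end{lemma}
\begin{proof}
Split each matched edge $(u,v)$ into $t_v=e^{y_v-1}$ and $t_u=1-t_v$. Fix $u\in U'$, let $v=u^*$, and fix all ranks except $y_v$. Let $\alpha$ be the rank of the match of $u$ in the run without $v$, or $1$ if there is none. By Fact~\ref{fact}(c) there are thresholds $\beta\le\gamma$ such that $v$ is matched before $u$ when $y_v<\beta$, and is matched at all when $y_v<\gamma$.

By Fact~\ref{fact}(b), we always have $t_u\ge1-e^{\alpha-1}$, and $u$ takes $v$ when $\beta<y_v<\alpha$. In particular $\gamma\ge\alpha$. Put $a=\max(\alpha-\beta,0)$ and $b=\gamma-\alpha$. Then
\[
\E_{y_v}[t_u+t_v]\ge1-e^{\alpha-1}+\int_{\alpha-a}^{\alpha}(e^{\alpha-1}-e^{y-1})\dd y+\int_0^\gamma e^{y-1}\dd y\ge1-\frac1e+\frac1e\Big(\frac{a^2}2+b\Big).
\]
Since $\gamma-\beta\le a+b\le1$, we have $a^2/2+b\ge(a+b)^2/2\ge(\gamma-\beta)^2/2$. Finally $\E[\gamma-\beta]=p_u(\sigma)$. Apply Jensen's inequality and sum over $u$.
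\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Let $\sigma$ be $U$ sorted by label, and let $\sigma_C$ be the order with $C$ in front. It contains $\sigma-C$ as a subsequence. If $\val(\sigma)\ge(1-1/e+\rho)k$, then $\E\val(\sigma_C)\ge\val(\sigma)-\delta k$ and we are done. So assume the opposite.

Let $T$ contain each vertex of $U$ independently with probability $\rho$. Lemma~\ref{lem:slack} and $\val(\sigma-T)\le\val(\sigma)$ give $\E\sum_{u\notin T}p_u(\sigma-T)^2\le4e\rho k$. By Cauchy--Schwarz,
\[
\E\sum_{u\notin T}p_u(\sigma-T)\le k\sqrt{4e\rho}<0.105k .
\]
For each $u\notin T$, the run on $\sigma-T$ matches $u$ or $u^*$. So the expected number of $u\notin T$ whose partner is matched is at least $(1-\rho)k-\val(\sigma)>0.365k$. It follows that, in expectation, at least $k/4$ partners are matched before their own online vertex arrives. Deleting that online vertex does not change this, so
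\[
\sum_{u\in U}\Pr\big[u^*\in M(\sigma-(T\cup\{u\}))\big]\ge k/4 .
\]
These events are independent of $C$. By \eqref{eq:gap1} with $X=U$, the expected number of $u\in C\cap U$ with $u^*\in M(\sigma-C)\subseteq M(\sigma_C)$ is at least $(1/4-7\rho)\delta k$. By Lemma~\ref{lem:inside}, all but $14\rho^2\delta k$ of them, in expectation, find their partner free in $\sigma_C$.

Hence $\E\sum_{u\in C\cap U}p_u(\sigma_C)\ge\delta k/5$. Since $\E|C\cap U|=\delta k$, Cauchy--Schwarz gives $\E\sum_up_u(\sigma_C)^2\ge\delta k/25$. By Lemma~\ref{lem:slack}, the ratio is at least $1-1/e+\delta/(50e)$, where $\delta=10^{-12}$.
\end{proof}

\subsection{The Full Primal-Dual Guarantee}

Fix an integer $m\ge16$ and set $\rho=m^{-(m+5)}$.

\paragraph{The Distribution.}
Let $\omega$ be a Poisson process of rate $1/\delta$ on $[0,\ln m)$. Each of its points carries an independent uniformly random bucket. Go through the points in time order. At a point $(t,C)$, the vertices of $C$ that have not yet arrived do so, in order of label. They form a \emph{batch}, which belongs to stage $s$ if $1-e^{-t}\in[(s-1)/m,s/m)$. The remaining vertices arrive at the end, in stage $m$. The time stamp of stage $s$ is $s/m$.

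The points whose bucket contains a given vertex $u$ form a Poisson process of rate $1$. It is independent of the process $\omega^{-u}$ formed by the other points. Therefore \emph{the stage of $u$ is uniform on $[m]$ and independent of $\omega^{-u}$}.

We use the Mecke formula~\cite[Theorem 4.1]{LP}. For a non-negative measurable $\phi$ and a random bucket $C$ independent of $\omega$,
\[
\E\sum_{(t,C')\in\omega}\phi\big(t,C',\omega-(t,C')\big)=\frac1\delta\int_0^{\ln m}\E\,\phi(t,C,\omega)\dd t .
\]

For the next two lemmas, fix a set $U$ of $k$ online vertices with partners, and run Ranking on $U$ alone, with all offline vertices present. We compare the actual run, on $\omega$, with the run on $\omega^{-u}$. There are two ways in which the comparison can fail.
\begin{itemize}
\item $A_u$: the vertex $u$ arrives in a batch, and another vertex of that batch takes $u^*$.
\item $B_u$: for some $s<m$, the partner $u^*$ is matched by the end of stage $s$ under $\omega^{-u}$, but not under $\omega$.
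\end{itemize}

\begin{lemma}\label{lem:bad}
$\sum_{u\in U}\Pr[A_u\cup B_u]\le8m^3\rho k$.
\end{lemma}
\begin{proof}
Fix the ranks. The state before a point at time $t$ depends only on the earlier points. So the Mecke formula and Lemma~\ref{lem:inside} give $\sum_u\Pr[A_u]\le14\rho^2k\ln m$.

Now fix $s<m$, and let $\sigma(\omega)$ be the sequence of arrivals in stages $1,\dots,s$. Let $B_{u,s}$ be the event that $B_u$ occurs with this $s$. Starting from $\omega^{-u}$, restore the points that contain $u$ one by one, in time order. If $B_{u,s}$ occurs, then one of these steps turns $u^*$ from matched to unmatched.

Before the step that restores a point at time $t$, the process consists of all the other points except those after $t$ that contain $u$. Removing such points from a Poisson process is the same, in distribution, as conditioning on the event $N_{u,t}$ that there are none. This event has probability at least $1/m$. Hence the Mecke formula gives
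\[
\Pr[B_{u,s}]\le\frac m\delta\int_0^{\ln m}\Pr\Big[u\in C,\ N_{u,t},\ u^*\in M(\sigma(\omega))\setminus M\big(\sigma(\omega+(t,C))\big)\Big]\dd t .
\]
Fix $\omega$ and $t$, and let $X$ be the set of vertices of $U$ that arrive in a batch of $\omega$ after time $t$. The event $N_{u,t}$ implies $u\notin X$. The sequence $\sigma(\omega+(t,C))$ contains $\sigma(\omega)-(C\cap X)$ as a subsequence, with the same stamps. By Fact~\ref{fact}(a) and \eqref{eq:gap2}, the integrands sum over $u$ to at most $8\rho\delta k$.

Thus $\sum_u\Pr[B_{u,s}]\le8m\rho k\ln m$. Summing over $s<m$ and adding the bound for $A_u$ gives at most $8m^2\rho k\ln m\le8m^3\rho k$.
\end{proof}

Define the \emph{gain} of $u\in U$ as $G_u=\min(t_u,w_{u^*})+t_{u^*}$.

\begin{lemma}\label{lem:pair}
$\E G_u\ge w_{u^*}\big(\Gamma(f)-4/m-2\Pr[A_u\cup B_u]\big)$.
\end{lemma}
\begin{proof}
Write $v=u^*$ and $w=w_v$, and fix all ranks except $y=y_v$. Let $\tau(y)$ be the stage in which $v$ is matched under $\omega^{-u}$, with $\tau(y)=m$ if this does not happen before stage $m$. By Fact~\ref{fact}(c) there are thresholds $0=\beta_0\le\dots\le\beta_m=1$ with $\tau(y)=s$ for $y\in(\beta_{s-1},\beta_s)$. They depend on $\omega$ only through $\omega^{-u}$. Let $\beta(x)=\beta_{\lfloor mx\rfloor}$. The function $p$ associated with this curve satisfies $p(y)=f(\tau(y)/m,y)$ for almost every $y$.

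Let $a$ be the stage of $u$ under $\omega$. Let $\theta$ be the value of $t_u$ under $\omega$ when $v$ is removed. Define
\[
\alpha=\max\Big(\beta_{a-1},\ \sup\{z:w(1-f(a/m,z))>\theta\}\Big).
\]
Neither $\theta$ nor $\alpha$ depends on $y$. By Fact~\ref{fact}(b), right-continuity, and $f(\cdot,1)=1$, we always have $t_u\ge\theta\ge w(1-f(a/m,\alpha))$. Put
\[
\ell(y)=\begin{cases}1&\text{if }\beta_{a-1}<y<\alpha,\\ 1-f(a/m,\alpha)+p(y)&\text{otherwise.}\end{cases}
\]
We claim that, almost surely, $G_u\ge w\,\ell(y)$ unless $a=m$, or $a=\tau(y)$, or $A_u\cup B_u$ occurs.

Suppose first that $\beta_{a-1}<y<\alpha$. Then $\tau(y)>a$. The runs on $\omega$ and $\omega^{-u}$ agree before the batch of $u$, so $v$ is free when this batch starts. As $A_u$ fails, $v$ is still free when $u$ arrives. It offers more than $\theta$, so $u$ takes it and $G_u=w$. For the other values of $y$, it suffices to show that $t_v\ge wp(y)$. If $\tau(y)=m$, then $p(y)=0$. Otherwise $v$ is matched by the end of stage $\tau(y)$ because $B_u$ fails, and $f$ is non-increasing in time. This proves the claim.

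The stage $a$ is uniform and independent of $\omega^{-u}$ and the ranks, so $\Pr[a=m\text{ or }a=\tau(y)]\le2/m$. Since $\ell\le2$, it remains to show that $\E\,\ell(y)\ge\Gamma(f)$. We have $\int_0^1\ell=\Phi_a(\alpha)$, where
\[
\Phi_a(\alpha)=\alpha-\beta_{a-1}+(1-\alpha+\beta_{a-1})\big(1-f(a/m,\alpha)\big)+\int_0^{\beta_{a-1}}p+\int_\alpha^1p .
\]
Given $\omega^{-u}$, the expectation of this quantity is at least $\frac1m\sum_{a=1}^m\inf_{\alpha\ge\beta_{a-1}}\Phi_a(\alpha)$. Take any $\alpha_a\in[\beta_{a-1},1]$ for $a\in[m]$, and let $\alpha(x)=\alpha_a$ on $[(a-1)/m,a/m)$ and $\alpha(1)=1$. On this interval $f(a/m,\cdot)\le f(x,\cdot)$. Therefore $\frac1m\sum_a\Phi_a(\alpha_a)\ge\Gamma(f,\alpha,\beta)\ge\Gamma(f)$.
\end{proof}

Lemma~\ref{lem:bad} counts vertices and ignores their weights. We finish with the standard device of shifting weight classes.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
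Cut the positive weights into \emph{bands} $[z,zm^m)$, where $\log_mz$ ranges over one residue class modulo $m$. A weight in this band is \emph{central} if it lies in $[zm,zm^{m-1})$. Choose the residue class so that the partners of central weight carry at least $(1-2/m)\OPT$.

For each band, let $U$ consist of the online vertices whose partner has a central weight in that band. Run Ranking on $U$ alone, using the same ranks and the same $\omega$ for all bands. Weights in a band differ by a factor of at most $m^m$, so Lemma~\ref{lem:bad} gives
\[
2\sum_{u\in U}w_{u^*}\Pr[A_u\cup B_u]\le16m^{m+3}\rho\sum_{u\in U}w_{u^*}\le\frac1m\sum_{u\in U}w_{u^*}.
\]
We may assume $\Gamma(f)\ge5/m$. By Lemma~\ref{lem:pair}, the total gain over all bands has expectation at least $(\Gamma(f)-5/m)(1-2/m)\OPT$.

Next we compare the total gain with the weight $\ALG$ of the real run. By Fact~\ref{fact}(a), every offline vertex matched in the run of some band is matched in the real run. Consider an edge $(u,v)$ matched in the run of the band $[z,zm^m)$.
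\begin{itemize}
\item If $w_v$ lies in this band, the edge contributes at most $w_v$ to the total gain.
\item If $w_v<z$, it contributes at most $w_v\le w_{u^*}/m$.
\item If $w_v\ge zm^m$, it contributes at most $w_{u^*}\le zm^{m-1}$. For a fixed $v$, these bounds sum over the bands to at most $2w_v/m$.
\end{itemize}
So the total gain is at most $(1+2/m)\ALG+\OPT/m$. It follows that $\E\,\ALG\ge(\Gamma(f)-10/m)\OPT$.

Finally, if $\omega$ has more than $(m\ln m)/\delta$ points, replace it by the empty process. By Markov's inequality this happens with probability at most $1/m$, so the ratio is still at least $\Gamma(f)-11/m$. The order and its stamps are now determined by $O_m(1)$ pairs consisting of a stage and a bucket. By Lemma~\ref{lem:bucket} there are $(\log n)^{O_m(1)}$ possibilities. Take $m\ge11/\varepsilon$. The ratio $0.686$ follows from Lemma~\ref{lem:value}.
\end{proof}

\section{Upper Bound on the Competitive Ratio}

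We prove Theorem~\ref{thm:hard}. Few orders must share some structure, as in the secretary lower bound of~\cite{KKN}. In our case the structure is a tree. We then build one random graph that behaves like the triangular instance of~\cite{KVV} under every order compatible with the tree.

Let $q\ge4$ be a power of two, and put $b=q^2$, $h=b^3$ and $d=qh$. Consider the complete $b$-ary tree of depth $d$.

\begin{lemma}\label{lem:tree}
Given $K$ orders of $[n]$ with $n\ge q^3\,2^{(K+1)d\log_2b}$, we can place $q^3$ online vertices at each leaf so that the following holds in every one of the orders. For any two siblings, all vertices below one of them precede all vertices below the other.
\end{lemma}
\begin{proof}
Take two disjoint sets $P,Q$ of the same even size, and cut $P\cup Q$ at its median in a given order. One side contains at least half of $P$ and the other at least half of $Q$. Keep half of each set from these sides, and repeat for all $K$ orders. In this way a set of size $2^j$ with $j>K$ yields two subsets of size $2^{j-K-1}$ that are separated in every order. Apply this recursively to depth $d\log_2b$.
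\end{proof}

All other online vertices will be isolated. Split the vertices at each leaf into $q$ groups of size $q^2$, one for each \emph{level} $i\in[q]$. A \emph{pattern} is a set of groups.

\paragraph{Random Patterns.}
For a node $z$ at height $jh$ we define a random pattern $P_j(z)$, starting with $P_0(z)=\emptyset$. For $j\ge1$, choose a uniform word $x\in[b]^h$ and a uniform position $g\in[h]$. The word names a descendant of $z$ at height $(j-1)h$. Varying its $g$-th letter gives $b$ such descendants, which we call \emph{slices}. The pattern $P_j(z)$ is the union of
\begin{itemize}
\item independent patterns $P_{j-1}(x')$, one for each slice $x'$, and
\item the \emph{top group}, which is the level-$j$ group at a uniform leaf below $x$.
\end{itemize}
Let $P_j$ be $P_j(z)$ for a uniform node $z$ at height $jh$. It contains only groups of level at most $j$, and its top group is at a uniform leaf of the tree.

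\begin{lemma}\label{lem:nest}
For each of the $K$ orders there is a coupling of $P_1,\dots,P_q$ that is \emph{nested} with probability at least $1-2/q$. Nested means that, for all $j\ge2$, we have $P_{j-1}\subseteq P_j$, and all vertices of $P_j\setminus P_{j-1}$ arrive after all vertices of $P_{j-1}$.
\end{lemma}
\begin{proof}
The order distinguishes a first child of every node. The slices of $P_j$ branch from a common node, so one of them, say $x^1$, entirely precedes the others. The top group lies below $x^1$ with probability $1/b$.

For a word in $[b]^h$, let $Y$ be the number of its steps from $z$ that go to a first child. The word $x^1$ has density $bY/h$ with respect to the uniform distribution. Under the uniform distribution $Y$ is binomial with parameters $h$ and $1/b$. So the total variation distance of $x^1$ from uniform is at most $\sqrt{b/h}=1/b$.

We can therefore couple $P_{j-1}$ with the sub-pattern $P_{j-1}(x^1)$ of $P_j$ so that the required relation fails with probability at most $2/b$. Chain these couplings over $j$. The total failure probability is at most $2q/b=2/q$.
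\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $N=q^3b^d$ be the number of online vertices in the tree, and create $N$ offline vertices. Independently for each $v$, draw a uniform $J_v\in[q]$ and join $v$ to all vertices in a copy of $P_{J_v}$. This distribution of graphs does not depend on which order is drawn.

The top group of $v$ is uniform among all groups. So each group is the top group of a binomial number of offline vertices, with mean $q^2$ and variance at most $q^2$. Matching within top groups shows that $\E\,\OPT\ge(1-1/q)N$.

Fix one of the $K$ orders. For each $v$, first generate a coupled sequence $P^v_1,\dots,P^v_q$ as in Lemma~\ref{lem:nest}, and then choose $J_v$ independently. We may reveal the order and all these sequences to the algorithm, and we may fix its random bits. Only the independent variables $J_v$ remain hidden.

Suppose that a vertex $u$ of level $i$ arrives, and let $v$ be a neighbor whose sequence is nested. Let $j$ be the first index for which $P_j^v$ contains the group of $u$. Then $j\ge i$. The values of $J_v$ consistent with everything seen so far are exactly $j,\dots,q$, since all of them give $v$ the same edges up to and including $u$. Hence $J_v$ is conditionally uniform on this range. For $r=\lfloor q/e\rfloor$, it follows that
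\[
\Pr[J_v\le q-r\mid\text{history}]\le\max\Big(0,\ 1-\frac r{q-i+1}\Big).
\]
We now count the matched offline vertices. In expectation, at most $2N/q$ offline vertices are not nested, and $rN/q$ have $J_v>q-r$. We bound the remaining ones through the $N/q$ online vertices of each level. This gives
\[
\frac{\E\,\ALG}N\le\frac2q+\frac rq+\frac1q\sum_{l=r+1}^q\Big(1-\frac rl\Big)=1-\frac rq\sum_{l=r+1}^q\frac1l+\frac2q=1-\frac1e+O(1/q).
\]
This holds for each of the $K$ orders, and so for any distribution over them. Some graph therefore has ratio at most $1-1/e+O(1/q)$. Take $q=\Theta(1/\varepsilon)$ large enough. The condition of Lemma~\ref{lem:tree} then holds for $K\le c'\log n$ and large $n$, where $c'>0$ depends only on $\varepsilon$.

Finally, suppose the distribution has entropy $H$. By Markov's inequality, the orders of probability below $2^{-qH}$ have total probability at most $1/q$. There are at most $2^{qH}$ other orders, and $2^{qH}\le c'\log n$ when $H\le(\log\log n)/(2q)$ and $n$ is large. Apply the construction to these orders. The unlikely ones add at most $N/q$ to $\E\,\ALG$.
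\end{proof}

\section{Discussion}

We have shown that $\Theta(\log n)$ arrival orders are the threshold for beating $1-1/e$, and that $\Theta(\log\log n)$ bits of entropy give the whole primal-dual guarantee of the random arrival model. Several questions remain.

\begin{itemize}
\item Theorem~\ref{thm:main} uses a constant number of independent buckets, which is why it needs polylogarithmically many orders. Can the ratio $\Gamma(f)-\varepsilon$ be reached with $O_\varepsilon(\log n)$ orders?
\item Our proof transfers the primal-dual analysis. It does not show that Ranking has nearly the same value on every graph as it has under the uniform order. Such a statement would also transfer the bound of Mahdian and Yan, and the exact ratio of Ranking, which is still unknown. Does bounded independence of the arrival times imply it?
\item The proofs rely on the fact that adding an online vertex never frees an offline one. Edge-weighted matching with free disposal has no such monotonicity in general. How much randomness in the order is useful there?
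\end{itemize}

\begin{thebibliography}{99}
\bibitem{AGKM} G.~Aggarwal, G.~Goel, C.~Karande, and A.~Mehta. Online vertex-weighted bipartite matching and single-bid budgeted allocations. SODA 2011.
\bibitem{BNW} N.~Buchbinder, J.~Naor, and D.~Wajc. Lossless online rounding for online bipartite matching (despite its impossibility). SODA 2023.
\bibitem{CFL} S.~A. Cook, Y.~Filmus, and D.~T.~M. L\^e. The complexity of the comparator circuit value problem. ACM Transactions on Computation Theory, 2014.
\bibitem{DJK} N.~R. Devanur, K.~Jain, and R.~D. Kleinberg. Randomized primal-dual analysis of RANKING for online bipartite matching. SODA 2013.
\bibitem{DFM} P.~D\"utting, M.~Feldman, and M.~Molina. Optimal online stochastic matching. arXiv:2610.19866, 2026.
\bibitem{HKKO} M.~T. Hajiaghayi, D.~R. Kowalski, P.~Krysta, and J.~Olkowski. Online sampling and decision making with low entropy. arXiv:2111.13203.
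\bibitem{HTWZ} Z.~Huang, Z.~G. Tang, X.~Wu, and Y.~Zhang. Online vertex-weighted bipartite matching: Beating $1-1/e$ with random arrivals. ACM Transactions on Algorithms, 2019.
\bibitem{JW} B.~Jin and D.~P. Williamson. Improved analysis of RANKING for online vertex-weighted bipartite matching in the random order model. WINE 2021.
\bibitem{KMT} C.~Karande, A.~Mehta, and P.~Tripathi. Online bipartite matching with unknown distributions. STOC 2011.
\bibitem{KVV} R.~M. Karp, U.~V. Vazirani, and V.~V. Vazirani. An optimal algorithm for on-line bipartite matching. STOC 1990.
\bibitem{KKN} T.~Kesselheim, R.~Kleinberg, and R.~Niazadeh. Secretary problems with non-uniform arrival order. STOC 2015.
\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{MY} M.~Mahdian and Q.~Yan. Online bipartite matching with random arrivals: An approach based on strongly factor-revealing LPs. STOC 2011.
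\bibitem{MS} E.~W. Mayr and A.~Subramanian. The complexity of circuit value and network stability. Journal of Computer and System Sciences, 1992.
\bibitem{PT} B.~Peng and Z.~G. Tang. Revisiting Ranking for online bipartite matching with random arrivals: The primal-dual analysis. arXiv:2503.04196, 2025.
\bibitem{PT26} B.~Peng and Z.~G. Tang. Harmonic Ranking for edge-weighted oblivious matching. arXiv:2608.12176, 2026.
\end{thebibliography}

\end{document}
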